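\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\frp{\mathfrak{p}}
\def\frm{\mathfrak{m}}
\def\pP{{}^p\!P}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Weights of modular tilting sheaves and independence of $p$}
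\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weights of mixed tilting sheaves with coefficients in characteristic $p$, and the characters of tilting modules for reductive groups, are given by $p$-Kazhdan-Lusztig polynomials. We show that for an affine Weyl group these polynomials vary algebraically. Translate two elements, whose lengths differ by at most $N$, along any face of the Weyl chamber. For all $p>\max(N,3)$ the resulting polynomials are the values of one constructible function on an affine space over $\ZZ$, at the translation vector modulo $p$. They differ from the Kazhdan-Lusztig polynomials only on a closed subset with no dominant integral point. This gives an ``independence of $p$'' theorem for tilting multiplicities in bounded depth, with no bound on the highest weight. It also shows that, in bounded depth, the formula conjectured by Andersen holds for all but a proportion $O(1/p)$ of the weights along every face.
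\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weights in positive characteristic}
Yun \cite{Yu} proved that the weight polynomials of indecomposable mixed tilting sheaves on an affine flag variety are, up to normalization, the Kazhdan-Lusztig polynomials $P_{y,x}$. This is the geometric counterpart of Soergel's character formula for tilting modules of quantum groups at roots of unity \cite{So1,So2}. With coefficients in characteristic $p$, both statements remain true once $P_{y,x}$ is replaced by the $p$-Kazhdan-Lusztig polynomial $\pP_{y,x}$; see \cite{AMRW,RW}. One therefore wants to know when $\pP_{y,x}=P_{y,x}$, and how $\pP_{y,x}$ depends on $p$.

For simple modules, Steinberg's theorem reduces the corresponding question to finitely many alcoves, and Andersen, Jantzen and Soergel \cite{AJS} settled it for large $p$ by constructing a model independent of $p$. For tilting modules there is no such reduction. Donkin's tensor product formula \cite{Do} applies away from the walls of the dominant chamber (see \cite{LW1}), but infinitely many alcoves remain along the walls. Andersen \cite{An} conjectured that Soergel's formula holds throughout the lowest $p^2$-alcove. The number of alcoves involved grows with $p$, and the conjecture long remained open even for large $p$ \cite{LW2}. Speyer and Williamson have recently announced counterexamples, already for $SL_4$; see the account in \cite{EH}.

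We prove a form of independence of $p$, and a generic form of Andersen's conjecture, which hold along all the walls and for arbitrarily large weights.

\subsection{Main results}
Let $J$ be a set of nodes of the finite Dynkin diagram. We identify $\nu\in\NN^J$ with the corresponding combination of fundamental coweights. For $z$ in the affine Weyl group, let $z_\nu$ be obtained by translating the alcove of $z$ by the conjugate of $\nu$ in the closure of the same Weyl chamber. Fix $N\geq1$. Every element is of the form $x_\nu$, where $(x,J)$ runs over a finite set of pairs with $x$ at distance more than $10N$ from the walls indexed by $J$. Thus the following theorem covers all pairs whose lengths differ by at most $N$.

\begin{theorem}[see Theorem \ref{th:main}]\label{th:intro}
For such a pair $(x,J)$, let $y$ run over the elements $y\leq x$ with $\ell(x)-\ell(y)\leq N$. There are constructible functions $\varphi_y:\AA^J_\ZZ\to\ZZ[q]$ and a closed subset $Z\subset\AA^J_\ZZ$ with $Z(\QQ)\cap\NN^J=\emptyset$, such that for all $\nu\in\NN^J$ and all primes $p>\max(N,3)$:
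\begin{enumerate}[(1)]
\item $\pP_{y_\nu,x_\nu}=\varphi_y(\nu\bmod p)$;
\item $\pP_{y_\nu,x_\nu}=P_{y_\nu,x_\nu}$ for all $y$ if and only if $\nu\bmod p\notin Z$.
\end{enumerate}
\end{theorem}

For a simple algebraic group with a fixed root system we obtain the following consequences (Section \ref{ss:tilt}). Consider the multiplicities $(T(\lambda):\nabla(\mu))$ for which the alcove of $\mu$ is at most $N$ steps below that of $\lambda$.
\begin{itemize}
\item They are constructible functions, independent of $p$, of the second $p$-adic digit of $\lambda$.
\item For all large $p$, they are given by Soergel's formula for all but a proportion $O(1/p)$ of the weights along each face of the dominant chamber.
\item For all large $p$, they are given by Soergel's formula for every $\lambda$ of size at most $p^{1+c}$, where $c>0$ depends only on $N$ and the root system.
\end{itemize}

The method also gives a bound which is uniform in the root system. It should be compared with the exponential growth of torsion found by Williamson \cite{Wi} when the length difference is allowed to grow.

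\begin{theorem}[see Section \ref{ss:unif}]\label{th:unif}
For each $N$ there are constants $C,D$ such that, in every affine Weyl group, $\pP_{y,x}=P_{y,x}$ whenever $\ell(x)-\ell(y)\leq N$ and $p>C\ell(x)^D$.
\end{theorem}

These results fall short of a formula for entire tilting characters, since the length difference is bounded in all of them. The functions $\varphi_y$ and the set $Z$ come from a finite algorithm. We give no closed formula for them and do not estimate the constants.

\subsection{The method}
Translation preserves the Bruhat graph near $x$, and the labels of its edges are affine functions of $\nu$ (Section \ref{s:win}). One would like to run the Braden-MacPherson algorithm \cite{BM} over $\ZZ[\nu]$ and reduce modulo $p$. The obstacle is that adjacent labels can become proportional modulo $p$, so that the theorem of Fiebig and Williamson \cite{FW} does not apply over $\FF_p$. It does apply over $\ZZ_p$, but then the answer could depend on all the digits of $\nu$.

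We show that for $p>N$ the proportional labels form very small configurations, the largest being a square. To each square we attach a second-order congruence. It follows from the usual congruences in characteristic zero, but is an extra condition modulo $p$. A computation of lengths shows that no further condition is needed (Section \ref{s:alg}). The resulting algorithm makes sense over any field and computes the stalks of parity sheaves (Section \ref{s:geom}). The theorems are deduced in Section \ref{s:ind}.

\subsection{Related work}
The closest earlier result is in \cite{St}, where it is proved that affine $p$-Kazhdan-Lusztig polynomials depend, for sufficiently antidominant translations, only on the translation modulo a power of $p$. Periodicity results for symmetric groups were obtained by Harman \cite{Ha}. Part (3) of Theorem \ref{th:main} is a statement of this kind, and we include it to cover the small primes. The new points are that the period is $p$ when $p>\max(N,3)$, that one algebraic function serves for all these primes, and that its generic value is the Kazhdan-Lusztig polynomial.

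In characteristic zero, stabilization under translation goes back to Lusztig \cite{Lu1}. Lanini \cite{La} lifted it to moment graphs, and Abe \cite{Ab} proved a stability result for morphisms of Braden-MacPherson sheaves on alcoves. Stabilization along faces appears in \cite{BL}, and Lemma \ref{l:KL} is a variant of these results. Translates of Bruhat intervals are studied in \cite{BLV}, bounded intervals in affine groups in \cite{BG}, and higher-order congruences on affine moment graphs in \cite{Ki}. Section \ref{s:geom} follows \cite{BM,FW}, and the use of $\ZZ_p$-coefficients there is taken from \cite{FW}.

\subsection{Notations and convention}\label{ss:not}
Let $\Phi$ be an irreducible reduced root system, viewed as a set of linear forms on a real vector space $V$. Let $\alpha_j$ ($j\in I$) be the simple roots, $\omega_j\in V$ the fundamental coweights, $2\rho$ the sum of the positive roots and $W_f$ the Weyl group. The affine Weyl group $W$ is generated by the reflections
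\[
s_{\alpha,m}(v)=v-(\alpha(v)-m)\alpha^\vee,\qquad\alpha>0,\ m\in\ZZ.
\]
Let $A_0$ be the fundamental alcove and $v_z$ the barycenter of $zA_0$. Put $k_\alpha(z)=\lfloor\alpha(v_z)\rfloor$, so that $\ell(z)=\sum_{\alpha>0}|k_\alpha(z)|$. We call $z$ \emph{dominant} if $v_z$ is dominant. Every $z$ is uniquely $w_zz^+$ with $w_z\in W_f$ and $z^+$ dominant, and $\ell(z)=\ell(w_z)+\ell(z^+)$.

For $J\subset I$ put $\dist_J(z)=\min_{j\in J}\alpha_j(v_{z^+})$, which is $\infty$ if $J$ is empty. We let $0\in\NN$ and identify $\nu\in\NN^J$ with $\sum\nu_j\omega_j$. Define $z_\nu\in W$ by
\[
v_{z_\nu}=v_z+w_z\nu.
\]
The map $z\mapsto z_\nu$ is injective and commutes with left multiplication by $W_f$. Moreover $w_{z_\nu}=w_z$ and $\ell(z_\nu)=\ell(z)+2\rho(\nu)$.

Let $X_z$ ($z\in W$) be the Schubert cells in the affine flag variety of the simply connected complex group with root system $\Phi$. The coefficient of $q^i$ in $\pP_{y,x}$ is the dimension of the degree $2i$ stalk, along $X_y$, of the indecomposable parity complex \cite{JMW} which extends the constant sheaf $\FF_p$ on $X_x$, placed in degree $0$. We allow $p=0$, with $\FF_0=\QQ$ and ${}^0\!P_{y,x}=P_{y,x}$. In that case $\nu\bmod p$ means the $\QQ$-point $\nu$.

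A function on a noetherian scheme is \emph{constructible} if it takes finitely many values and its fibers are constructible.

\section{Windows in the affine Weyl group}\label{s:win}

\subsection{The Bruhat graph}
The Bruhat graph has an edge $a\to b$ whenever $b=s_{\alpha,m}a>a$. We call $\alpha_{ab}=\alpha$ the \emph{root} and $m_{ab}=m$ the \emph{level} of this edge. Let $W_\alpha$ be the group generated by the $s_{\alpha,m}$ for $m\in\ZZ$.

\begin{lemma}\label{l:string}
The function $k_\alpha$ maps each $W_\alpha$-orbit in $W$ bijectively onto $\ZZ$. If $z,z'$ are in the same orbit and $|k_\alpha(z)|<|k_\alpha(z')|$, then $z<z'$ and $\ell(z')-\ell(z)\geq|k_\alpha(z')|-|k_\alpha(z)|$.
\end{lemma}
\begin{proof}
We have $k_\alpha(s_{\alpha,m}z)=2m-1-k_\alpha(z)$. This gives the first claim, and shows that two elements of an orbit differ by a reflection when their values of $k_\alpha$ have opposite parity. Now $s_{\alpha,m}z>z$ if and only if the hyperplane $\alpha=m$ does not separate $zA_0$ from $A_0$, that is, if and only if $s_{\alpha,m}$ increases $|k_\alpha|$. Hence there is a directed path from $z$ to $z'$ along which $|k_\alpha|$ increases by one at each step.
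\end{proof}

\begin{defn}
Let $N\geq1$. A \emph{window of width $N$ with top $x$} is a nonempty subset $\Omega$ of
\[
\Omega_N(x)=\{z\leq x:\ell(x)-\ell(z)\leq N\}
\]
which contains $[y,x]$ whenever it contains $y$. We view it as a full subgraph of the Bruhat graph.

A \emph{square} $(a,b,b',c)$ in $\Omega$ consists of edges $a\to b\to c$ and $a\to b'\to c$ with the same root $\alpha$, such that $\alpha$ has one sign at $v_a,v_b$ and the other sign at $v_{b'},v_c$, and $m_{bc}=m_{ab'}$.
\end{defn}

Put $\tau=k_\alpha+\frac12$. The level of an edge with root $\alpha$ is the mean of the values of $\tau$ at its ends. Therefore every square satisfies
\begin{equation}\label{eq:sq}
m_{bc}=m_{ab'},\qquad m_{ab}+m_{b'c}=2m_{bc}.
\end{equation}

\subsection{Congruent levels}
For a set $\Pi$ of edges of $\Omega$, we consider the following condition.

\medskip
($\Box$) \emph{If more than one edge of $\Pi$ starts at a vertex $a$, then there are exactly two. They can be named $a\to b$ and $a\to b'$ so that either}
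\begin{enumerate}[(i)]
\item \emph{$a\to b$ is the only edge of $\Pi$ incident to $b$; or}
\item \emph{there is a square $(a,b,b',c)$ with edges in $\Pi$, and $a\to b$, $b\to c$ are the only edges of $\Pi$ incident to $b$.}
\end{enumerate}

\begin{lemma}\label{l:box}
Let $\Omega$ have width $N$, and fix $\alpha>0$ and integers $n$ and $d>N$. The set of edges with root $\alpha$ and level congruent to $n$ modulo $d$ satisfies \textup{($\Box$)}.
\end{lemma}
\begin{proof}
Let $\Pi$ be this set and let $a$ be a vertex. On the connected component of $a$ for $\Pi$, the function $\tau$ is congruent to $\tau(a)$ or to $2n-\tau(a)$ modulo $2d$. These classes are distinct because $2\tau(a)$ is odd, and each edge of $\Pi$ joins one class to the other. By Lemma \ref{l:string}, two values of $\tau$ of the same sign on this component differ by at most $N$. So each class contains at most one vertex of each sign.

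Suppose more than one edge of $\Pi$ starts at $a$. Then there are exactly two, say $a\to b$ and $a\to b'$, where $\tau(b)$ has the sign of $\tau(a)$ and $\tau(b')$ has the other sign. If (i) fails, then $b$ has exactly one other neighbor $c$ for $\Pi$. It lies in the class of $a$ and has the sign of $b'$. The integers $\tau(b)-\tau(a)$ and $\tau(b')-\tau(c)$ are congruent modulo $2d$ and have absolute value at most $N<d$. Hence they are equal. This gives $\tau(b)+\tau(c)=\tau(a)+\tau(b')$ and
\[
|k_\alpha(c)|-|k_\alpha(b')|=|k_\alpha(b)|-|k_\alpha(a)|>0,\quad
|k_\alpha(c)|-|k_\alpha(b)|=|k_\alpha(b')|-|k_\alpha(a)|>0.
\]
Thus $(a,b,b',c)$ is a square, and its edges lie in $\Pi$ by \eqref{eq:sq}.
\end{proof}

\subsection{Translation of windows}
In this subsection and the next, $\Omega$ is a window of width $N$ with top $x$, and $\dist_J(x)>10N$.

\begin{prop}\label{p:trans}
For $\nu\in\NN^J$, the map $z\mapsto z_\nu$ is an isomorphism of directed graphs from $\Omega$ onto a window $\Omega_\nu$ with top $x_\nu$. If $\Omega=\Omega_N(x)$, then $\Omega_\nu=\Omega_N(x_\nu)$. The isomorphism preserves roots and identifies the two sets of squares. The image of $a\to b$, with root $\alpha$, has level
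\begin{equation}\label{eq:levels}
m_{ab}(\nu)=\begin{cases}m_{ab}+\alpha(w_a\nu)&\text{if }\alpha(v_a)\alpha(v_b)>0,\\ m_{ab}&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}
\begin{proof}
It suffices to treat $\Omega=\Omega_N(x)$. Let $\Psi$ be the set of positive roots which involve some $\alpha_j$ with $j\in J$. Let $W'\subset W_f$ be generated by the simple reflections outside $J$. It permutes $\Psi$ and fixes $\nu$. We extend the notations $w_v$ and $\dist_J(v)=\min_{\gamma\in\Psi}\gamma(w_v^{-1}v)$ to all regular $v\in V$. Call $u\in V$ \emph{$c$-small} if $|\gamma(u)|\leq c$ for all $\gamma\in\Phi$. If $u$ is $c$-small, $\dist_J(v)>c$ and $v+u$ is regular, then
\begin{equation}\label{eq:small}
w_{v+u}\in w_vW',\qquad\dist_J(v+u)\geq\dist_J(v)-c.
\end{equation}
Indeed, every $\gamma\in\Psi$ is at least $\dist_J(v)-c>0$ on the whole $W'$-orbit of $w_v^{-1}(v+u)$, so that this orbit contains a dominant point.

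Let $z'=s_{\alpha,m}z$, with lengths differing by $e$. Put $\sigma=1$ if $\alpha(v_z)\alpha(v_{z'})>0$ and $\sigma=s_{\alpha,0}$ otherwise. By Lemma \ref{l:string}, $|\alpha(v_z)|$ and $|\alpha(v_{z'})|$ differ by less than $e+2$. Hence $\sigma v_{z'}=v_z+u$, where $u=c\alpha^\vee$ and $|c|<(e+2)/2$. In particular $u$ is $5e$-small. If $\dist_J(z)>5e$, then \eqref{eq:small} gives
\begin{equation}\label{eq:dir}
w_{z'}\nu=\sigma w_z\nu,\qquad\dist_J(z')\geq\dist_J(z)-5e.
\end{equation}
Descending from $x$ along covering relations, we find $\dist_J(z)>5N$ on $\Omega$. So \eqref{eq:dir} holds for every edge of $\Omega$, and likewise for every edge of $\Omega_N(x_\nu)$. For $\mu\in V$ we have
\begin{equation}\label{eq:refl}
s_{\alpha,m+\alpha(\mu)}(v+\mu)=s_{\alpha,m}v+\mu,\qquad s_{\alpha,m}(v+\mu)=s_{\alpha,m}v+s_{\alpha,0}\mu.
\end{equation}
Taking $\mu=w_z\nu$, we see that $z\mapsto z_\nu$ sends edges to edges, with the levels \eqref{eq:levels}. It preserves length differences, so it maps $\Omega$ into $\Omega_N(x_\nu)$.

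We prove surjectivity by descending induction on length. Let $z\in\Omega$ with $\ell(x)-\ell(z)<N$, and let $z''$ be covered by $z_\nu$. Write $\sigma v_{z''}=v_{z_\nu}+u$ as above, with $u$ $5$-small. By \eqref{eq:refl}, the point $\sigma(v_z+u)=v_{z''}-\sigma w_z\nu$ is $v_{z'}$ for some $z'$ which differs from $z$ by a reflection. By \eqref{eq:small} we have $w_{z'}\nu=\sigma w_z\nu$. Therefore $z'_\nu=z''$, and $z'$ is covered by $z$.

Finally, \eqref{eq:dir} for $\Omega_N(x_\nu)$ and \eqref{eq:refl} with $\mu=-w_z\nu$ show that every edge of $\Omega_N(x_\nu)$ comes from an edge of $\Omega$. The signs of $\alpha(v_z)$ are preserved, and so are the levels of edges along which this sign changes. Hence squares correspond to squares.
\end{proof}

\subsection{Kazhdan-Lusztig polynomials}

\begin{lemma}\label{l:KL}
We have $P_{z_\nu,x_\nu}=P_{z,x}$ for all $z\in\Omega$ and $\nu\in\NN^J$.
\end{lemma}
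\begin{proof}
We may take $\Omega=\Omega_N(x)$. Comparing both $x$ and $x_\nu$ with $x_{\nu+\nu'}$ for a large $\nu'$, we may also assume $\nu_j\geq N$ for all $j\in J$.

We work in the extended affine Hecke algebra over $\ZZ[t,t^{-1}]$, with standard basis $H_z$ and self-dual basis $\underline H_x\in H_x+\sum t\ZZ[t]H_z$. Write $e^\mu$ for the translation by a coweight $\mu$. Let $\theta_\mu$ be the Bernstein elements, with $\theta_\mu=H_{e^\mu}$ for dominant $\mu$. The element $c_\nu=\sum_{\mu\in W_f\nu}\theta_\mu$ is central and self-dual (\cite{Lu2}, Section 8). Thus
\[
H_zc_\nu=\sum_{\mu\in W_f\nu}H_{w_z}\theta_\mu H_{z^+}.
\]
The term $\mu=\nu$ is $H_{z_\nu\pi}$, where $\pi$ has length zero and depends only on $\nu$.

Since $H_{us}=H_uH_s^{\pm1}$ for a simple reflection $s$, a product $H_u^{-1}H_{u'}$ involves only elements of length at most $\ell(u^{-1}u')$. For very dominant $\mu'$ we have $\theta_\mu H_{z^+}=H_{e^{\mu'}}^{-1}H_{e^{\mu+\mu'}z^+}$. So the term indexed by $\mu$ involves only lengths at most
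\[
\ell(w_z)+\sum_{\gamma>0}|k_\gamma(z^+)+\gamma(\mu)|
=\ell(z_\nu)-2\sum_{\gamma>0,\ \gamma(\mu)<0}\min\bigl(k_\gamma(z^+),|\gamma(\mu)|\bigr).
\]
If $\mu\neq\nu$, then $\gamma(\mu)<0$ for some $\gamma\in\Psi$, for otherwise a $W'$-conjugate of $\mu$ would be dominant, and then $\mu=\nu$. For this $\gamma$ and $z\in\Omega$, the minimum is at least $N$.

Let $L$ be the span of the $H_u$ with $\ell(u)<\ell(x_\nu)-N$. It is stable under duality. We have shown that $H_zc_\nu\equiv H_{z_\nu\pi}$ modulo $L$ for $z\in\Omega$, and that $H_zc_\nu\in L$ for the other $z\leq x$. Hence $\underline H_xc_\nu-\underline H_{x_\nu\pi}$ is self-dual and has coefficients in $t\ZZ[t]$ modulo $L$. Looking at a term of maximal length shows that it lies in $L$, which proves the lemma.
\end{proof}

\section{Parity modules}\label{s:alg}

\subsection{The relations at a vertex}
Fix a window $\Omega$ of width $N$ with top $x$. List its elements $z_0=x,z_1,\dots$ by weakly decreasing length, and put $\Omega^i=\{z_0,\dots,z_i\}$. In this section we keep the graph, the roots of its edges and its squares, but let the levels vary. A \emph{system of levels} over a ring $R$ is a family of elements $m_{ab}\in R$ which satisfies \eqref{eq:sq} for every square. Put
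\[
S=R\otimes\Sym(\ZZ\Phi\oplus\ZZ\delta),\qquad\beta_{ab}=\alpha_{ab}-m_{ab}\delta\in S,
\]
with linear forms in degree $1$. Roots are primitive in $\ZZ\Phi$, so the \emph{labels} $\beta_{ab}$ are nonzero over any field. Until Section \ref{ss:fam}, $R$ is a field or $\ZZ_p$, and $\frm$ is the maximal homogeneous ideal of $S$. All modules are graded and finitely generated, and all maps preserve degrees.

Let $a=z_i$. Suppose we are given free $S$-modules $E_z$ for $z\in\Omega^{i-1}$, and maps $\rho_{bc}:E_b\to E_c/\beta_{bc}E_c$ for the edges in $\Omega^{i-1}$. A tuple $f=(f_z)$, with $f_z\in E_z$, satisfies the \emph{relations at $a$} if:
\begin{enumerate}
\item[(R1)] for each edge $a\to b$, we have $f_b=\beta_{ab}g_b$ for some $g_b\in E_b$;
\item[(R2)] for each square $(a,b,b',c)$, we have
\[
f_c\equiv\beta_{bc}G'-\beta_{b'c}G\pmod{\beta_{bc}\beta_{b'c}E_c},
\]
where $G,G'\in E_c$ lift $\rho_{bc}(g_b)$ and $\rho_{b'c}(g_{b'})$.
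\end{enumerate}
The $g_b$ are unique, and (R2) does not depend on the lifts.

\begin{defn}
A \emph{parity module} consists of free $S$-modules $E_z$ for $z\in\Omega$ with $E_x=S$, maps $\rho_{ab}:E_a\to E_b/\beta_{ab}E_b$ for all edges, and a submodule $M\subset\bigoplus E_z$, subject to the conditions below. We write $M_i$ for the projection of $M$ to $\bigoplus_{z\in\Omega^i}E_z$, and for $a=z_i$ we put $E_a^!=\ker(M_i\to M_{i-1})\subset E_a$.
\begin{enumerate}
\item[(P1)] Each projection $M\to E_a$ is surjective, and $\rho_{ab}(f_a)=f_b\bmod\beta_{ab}$ for all $f\in M$ and all edges.
\item[(P2)] $E_a^!$ is free of the same rank as $E_a$. The determinant of its inclusion into $E_a$ is a unit times $\prod_{a\to b}\beta_{ab}^{\rk E_b}$.
\item[(P3)] Let $b\in\Omega^i$, and let $h$ be the product of the labels of the edges $z\to b$ with $z\in\Omega^i$. Then $M_i$ contains $hE_b^!$, viewed as a set of tuples supported at $b$.
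\item[(P4)] Every $f\in M$ with $f_a=0$ satisfies the relations at $a$.
\item[(P5)] For $a\neq x$, we have $E_a^!\subset\frm E_a$, and $E_a$ is generated in degrees $0,\dots,N$.
\end{enumerate}
\end{defn}

For $a=z_i\neq x$, put $K_a=\{f\in M_{i-1}:(f,0)\in M_i\}$. Since $M_i$ surjects onto both $M_{i-1}$ and $E_a$, we have
\begin{equation}\label{eq:glue}
Q_a:=E_a/E_a^!\cong M_{i-1}/K_a,\qquad M_i=M_{i-1}\times_{Q_a}E_a.
\end{equation}
By (P5), the map $E_a\to Q_a$ is a minimal free cover. So the parity module is determined step by step once we can describe $K_a$.

\subsection{Sufficiency of the relations}
Let $R$ be a field. A system of levels is \emph{admissible} if, for each prime $\frp\subset S$ of height one, the set of edges with label in $\frp$ satisfies ($\Box$). We call these the \emph{$\frp$-edges}.

\begin{prop}\label{p:key}
Suppose the levels are admissible and \textup{(P1)--(P4)} hold. Then for $a=z_i\neq x$, the module $K_a$ is the set $K_a'$ of all $f\in M_{i-1}$ which satisfy the relations at $a$.
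\end{prop}
\begin{proof}
By (P4) we have $K_a\subset K_a'$, so $K_a'/K_a$ is a submodule of $Q_a$. By (P2), $Q_a$ is a torsion module of projective dimension at most one. The Auslander-Buchsbaum formula then shows that its associated primes have height one. For a prime $\frp$ of height one, (P2) says that the length of $(Q_a)_\frp$ is the sum of $\rk E_b$ over the $\frp$-edges $a\to b$. It therefore suffices to show that $(M_{i-1}/K_a')_\frp$ has at least this length.

If no $\frp$-edge starts at $a$, there is nothing to prove. If there is one, say $a\to b$, then $M_{i-1}/K_a'$ surjects onto $E_b/\beta_{ab}E_b$ by (P1) and (R1), which gives the bound.

Before treating the last case, we note the following for any vertex $b$. If no $\frp$-edge starts at $b$, then $(E_b^!)_\frp=(E_b)_\frp$ by (P2). If $b\to c$ is the only one, then
\begin{equation}\label{eq:costalk}
(E_b^!)_\frp=(\ker\rho_{bc})_\frp.
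\end{equation}
Indeed, by (P1) the map $\rho_{bc}$ is surjective and kills $E_b^!$, and by (P2) the two sides have the same colength.

Now suppose there are two $\frp$-edges $a\to b$ and $a\to b'$, named as in ($\Box$). The only $\frp$-edge which ends at $b$ starts at $a\notin\Omega^{i-1}$. By (P3), $(M_{i-1})_\frp$ contains $L=(E_b^!)_\frp$ as a module of tuples supported at $b$. We claim that
\[
L\cap(K_a')_\frp\subset\beta_{ab}L.
\]
Let $f$ lie in the intersection. By (R1) we have $f_b=\beta_{ab}g$ with $g\in(E_b)_\frp$. In case (i), $L=(E_b)_\frp$ and the claim follows. In case (ii), $f_{b'}=f_c=0$, so (R2) reads $\beta_{b'c}G\equiv0$ modulo $\beta_{bc}\beta_{b'c}$. Thus $\rho_{bc}(g)=0$, and $g\in L$ by \eqref{eq:costalk}. This proves the claim.

The image of $L$ in $(M_{i-1}/K_a')_\frp$ therefore has length at least $\rk E_b$. It lies in the kernel of the surjection onto $(E_{b'}/\beta_{ab'}E_{b'})_\frp$. The total length is at least $\rk E_b+\rk E_{b'}$, as required.
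\end{proof}

\subsection{The algorithm in families}\label{ss:fam}
For any system of levels over a field, admissible or not, we run the following algorithm. Start with $M_0=E_x=S$. For $a=z_i$, let $K_a'\subset M_{i-1}$ be defined by the relations at $a$, and choose a minimal free cover $E_a\to Q_a'=M_{i-1}/K_a'$. Put $M_i=M_{i-1}\times_{Q_a'}E_a$, and let $\rho_{ab}$ be induced by $f\mapsto f_b$.

The output is unique up to isomorphism and is compatible with field extension. The \emph{invariants} of the system are the numbers $\dim(K_a')_d$ for $d\leq N$ and the polynomials
\[
\varphi_a=\sum_{d\leq N}\dim(E_a/\frm E_a)_d\,q^d.
\]
Proposition \ref{p:key} and \eqref{eq:glue} give:

\begin{cor}\label{c:alg}
A parity module for an admissible system of levels over a field is isomorphic to the output of the algorithm. In particular $E_a$ has graded rank $\varphi_a$.
\end{cor}

\begin{prop}\label{p:family}
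Consider a system of levels over a noetherian ring $R$. The invariants of its specializations to the residue fields are constructible functions on $\Spec R$. If $R$ is a domain, the set of points at which all the invariants take their generic values is open.
\end{prop}
\begin{proof}
The first statement follows from the second by noetherian induction, so let $R$ be a domain. All modules in the algorithm live in nonnegative degrees, and the part of degree at most $N$ at each step depends only on the parts of degree at most $N$ at the earlier steps. We discard the higher degrees.

Let $U_i$ be the set where the invariants of $z_0,\dots,z_i$ are generic. We show by induction that $U_i$ is open, and that locally on $U_i$ the output of these steps is the fiberwise specialization of a system of graded vector bundles and $S$-linear bundle maps. Here each $E_z$ is the truncation of a free $S$-module. This is clear for $i=0$.

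Let $a=z_i$, and work on a small affine open subset of $U_{i-1}$. Lift each $\rho_{bc}$ to a map $E_b\to E_c$. The relations at $a$ become linear equations in $f$, the $g_b$, and one unknown in $E_c$ for each square. The auxiliary unknowns are determined by $f$, since the labels are nonzero in every fiber. Thus $(K_a')_d$ is identified, in each fiber, with the kernel of a map of vector bundles. The locus where these kernels have their generic dimensions is open. As the base is reduced, $K_a'$ is a subbundle of $M_{i-1}$ on that locus, and $Q_a'$ is a bundle.

In the same way, the locus where the cokernels of $S_1\otimes(Q_a')_{d-1}\to(Q_a')_d$ have their generic dimensions is open, and there they are bundles. Lifting local bases of these cokernels gives a surjection $E_a\to Q_a'$ which is a minimal cover in each fiber. Finally, $M_i$ is the kernel of the surjection $M_{i-1}\oplus E_a\to Q_a'$, so it is a bundle with the correct fibers.
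\end{proof}

\section{Parity sheaves}\label{s:geom}

In this section the window $\Omega$ carries its actual levels $m_{ab}\in\ZZ$.

\subsection{Integral coefficients}
Let $R=\ZZ_p$ if $p>0$ and $R=\QQ$ if $p=0$. Let $T$ be the product of the adjoint maximal torus and the group of loop rotations. Its character lattice is $\ZZ\Phi\oplus\ZZ\delta$, so $S=H_T^*(\mathrm{pt},R)$ with the degrees halved. It acts on $X=\overline{X_x}$. With a suitable sign for $\delta$, the cell $X_b$ is a representation of $T$ whose weights are, up to sign, the labels of all edges $a\to b$ of the Bruhat graph. The nonzero points of the coordinate line for $a\to b$ form an orbit $C_{ab}$, whose closure contains the fixed points $a$ and $b$.

Let $\calE$ be the indecomposable $T$-equivariant parity complex on $X$ with $\calE|_{X_x}=R$, and let $i_z$ be the inclusion of $X_z$. We use the following standard facts; see \cite{JMW}, Sections 2 and 4.1, and \cite{FW}.
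\begin{itemize}
\item $\calE$ is a direct summand of $\pi_*R$ for a Bott-Samelson resolution $\pi:\widetilde X\to X$.
\item $i_z^*\calE$ and $i_z^!\calE$ are finite sums of even shifts of the constant sheaf.
\item The restriction of $\calE$ to a nonempty open union of cells is indecomposable.
\item $\calE[\ell(x)]$ is self-dual, and $\HH_T^*(i_z^*\calE)$ has graded rank $\pP_{z,x}(q)$. Hence $\HH_T^*(i_z^!\calE)$ has graded rank $q^{\ell(x)-\ell(z)}\,\pP_{z,x}(q^{-1})$.
\end{itemize}
Apart from (P4), the next statement is essentially contained in \cite{FW}. We give the proof since we need this particular form.

\begin{prop}\label{p:geom}
There is a parity module over $R$ with $E_z=\HH_T^*(i_z^*\calE)$ and $E_z^!=\HH_T^*(i_z^!\calE)$.
\end{prop}
\begin{proof}
Define $E_z,E_z^!$ by these formulas. Let $M_i$, respectively $M$, be the equivariant cohomology of $\calE$ on the open union of the cells in $\Omega^i$, respectively $\Omega$. For $a=z_i$, parity gives an exact sequence
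\begin{equation}\label{eq:ses}
0\to E_a^!\to M_i\to M_{i-1}\to0.
\end{equation}

Let $U$ be the intersection of $X$ with the translate by $a$ of the big opposite cell. This is a $T$-stable affine open set which contains $X_a$ as a closed subset, meets only the cells $X_z$ with $z\geq a$, and is contracted to $a$ by an open cone of cocharacters. By the contraction lemma (\cite{FW}, Section 2), $\HH_T^*(U,\calE)=E_a$. Put $Y=U-X_a$. It has no fixed point, and its one-dimensional orbits are the $C_{ab}$ for $a\to b$ in $\Omega$. We have $\HH_T^*(C_{ab},\calE)=E_b/\beta_{ab}E_b$, and we define $\rho_{ab}$ by restriction from $U$ to $C_{ab}$.

Let $\frp\subset S$ be a prime of height at most one. The elements $\alpha-m\delta$ ($\alpha>0$, $m\in\ZZ$) are pairwise non-associate primes of $S$, so $\frp$ contains at most one of them. Let $Y'$ be the union of the $C_{ab}$ with $\beta_{ab}\in\frp$. Every point of $Y-Y'$ has, in its cell, a nonzero coordinate of some weight $\chi\notin\frp$. So $Y-Y'$ is stratified by $T$-stable pieces, each of which maps equivariantly to $\CC^\times$ with such a weight $\chi$. The class $\chi$ acts by zero on any equivariant complex on that piece. Therefore restriction from $Y$ to $Y'$ is an isomorphism after localizing at $\frp$.

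Taking $\frp=0$, we see that $\HH_T^*(Y,\calE)$ is torsion. Hence $E_a^!\to E_a$ is injective, with cokernel $Q_a=\HH_T^*(Y,\calE)$. The other primes show that
\begin{equation}\label{eq:Q}
Q_a\to\bigoplus_{a\to b}E_b/\beta_{ab}E_b
\end{equation}
is an isomorphism at every prime of height one. This proves (P2). Since $Q_a$ has projective dimension at most one, it also proves that \eqref{eq:Q} is injective, that is, $E_a^!=\bigcap_b\ker\rho_{ab}$. By \eqref{eq:ses} and induction, $M_i$ is the module of all tuples on $\Omega^i$ which satisfy the congruences in (P1), and it is the projection of $M$. This implies (P3).

For the surjectivity in (P1), choose a generic cocharacter which contracts $U$ to $a$. Then $\pi^{-1}(U)$ is the union of the Bia{\l}ynicki-Birula cells of $\widetilde X$ whose fixed points lie over $a$. Its complement is paved by the other cells, so the equivariant cohomology of $\widetilde X$ with supports in that complement is even. Hence $H_T^*(\widetilde X)\to H_T^*(\pi^{-1}(U))$ is surjective in even degrees. Passing to the summand $\calE$, we find that $\HH_T^*(X,\calE)\to E_a$ is surjective. This map factors through $M$.

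For (P4), let $f\in M$ with $f_a=0$. Then (R1) follows from (P1). For a square $(a,b,b',c)$, the equations \eqref{eq:sq} give $\beta_{ab'}=\beta_{bc}$ and $\beta_{ab}=2\beta_{bc}-\beta_{b'c}$. Thus
\[
f_c\equiv\beta_{ab}G\equiv-\beta_{b'c}G\pmod{\beta_{bc}},\qquad
f_c\equiv\beta_{ab'}G'=\beta_{bc}G'\pmod{\beta_{b'c}}.
\]
Since $b\neq b'$, the primes $\beta_{bc}$ and $\beta_{b'c}$ are not associate, and (R2) follows.

For (P5), suppose $a\neq x$ and $E_a^!\not\subset\frm E_a$. Then some homogeneous element of $E_a^!$ belongs to a basis of $E_a$. It splits off a shift of $i_{a,*}R$ from the restriction of $\calE$ to the cells in $\Omega^i$, which contradicts indecomposability. The bound on degrees holds because the fiber of $\pi$ over $a$ has dimension at most $\ell(x)-\ell(a)\leq N$.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{theorem}\label{th:alg}
Let $p=0$ or $p>\max(N,3)$. The algorithm over $\FF_p$, applied to the actual levels of $\Omega$, gives $\varphi_z=\pP_{z,x}$ for all $z\in\Omega$. Its other invariants are determined by these polynomials and the numbers $\ell(x)-\ell(z)$, by a rule independent of $p$ and of the levels.
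\end{theorem}
\begin{proof}
For $p=0$, the labels at a vertex are pairwise non-proportional, so the levels are admissible and Proposition \ref{p:geom} provides a parity module.

Let $p>\max(N,3)$. Distinct positive roots $\alpha,\gamma$ remain linearly independent modulo $p$, because $4-\alpha(\gamma^\vee)\gamma(\alpha^\vee)\in\{1,2,3,4\}$. So two labels are proportional modulo $p$ exactly when they have the same root and congruent levels. By Lemma \ref{l:box}, the levels are admissible over $\FF_p$.

We reduce the parity module of Proposition \ref{p:geom} modulo $p$. In a basis adapted to \eqref{eq:ses}, the inclusion $M\to\bigoplus E_z$ is block triangular, with diagonal blocks $E_z^!\to E_z$. By (P2) these blocks stay injective modulo $p$. So the formation of $M_i$ and $E_z^!$ commutes with reduction. So does that of $\ker(M\to E_a)$, since $M\to E_a$ is a split surjection. Hence the reduction satisfies (P1)--(P5).

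In both cases Corollary \ref{c:alg} gives $\varphi_z=\pP_{z,x}$. For $a=z_i$, the module $K_a'=K_a$ is isomorphic to the kernel of the surjection $M_i\to E_a$. Its graded rank is therefore
\[
\sum_{z\in\Omega^i}q^{\ell(x)-\ell(z)}\varphi_z(q^{-1})-\varphi_a(q),
\]
which proves the last statement.
\end{proof}

\begin{ex}
Let $\Phi=\{\pm\alpha\}$, and name the elements of $W$ by their values of $k_\alpha$. For $n\geq2$, the interval from $y=n-1$ to $x=n+1$ has the two middle elements $b=n$ and $b'=-n$. It contains no square, and
\[
m_{yb}=n,\qquad m_{yb'}=0,\qquad m_{bx}=n+1,\qquad m_{b'x}=1.
\]
Over a field $F$, the module $Q_y'\subset S/(\alpha-n\delta)\oplus S/(\alpha)=F[\delta]^2$ is generated by $(1,1)$, $(\delta,0)$ and $(0,\delta)$. The multiples of $(1,1)$ in degree one are spanned by $(\delta,\delta)$ and $(n\delta,0)$. Thus $\varphi_y=1$ if $n\neq0$ in $F$, and $\varphi_y=1+q$ if $n=0$ in $F$. This recovers the extra Weyl factor of a tilting module for $SL_2$ just beyond a $p^2$-wall.
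\end{ex}

\section{Independence of $p$}\label{s:ind}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\Omega$ be a window of width $N$ with top $x$, and suppose $\dist_J(x)>10N$. Let $\AA^J_\ZZ=\Spec\ZZ[\nu_j:j\in J]$.
\begin{enumerate}[(1)]
\item There are constructible functions $\varphi_y:\AA^J_\ZZ\to\ZZ[q]$, for $y\in\Omega$, such that
\[
\pP_{y_\nu,x_\nu}=\varphi_y(\nu\bmod p)
\]
for all $\nu\in\NN^J$, whenever $p=0$ or $p>\max(N,3)$.
\item There is a closed subset $Z\subset\AA^J_\ZZ$ with $Z(\QQ)\cap\NN^J=\emptyset$ and the following property. For $\nu\in\NN^J$ and $p>\max(N,3)$, we have $\pP_{y_\nu,x_\nu}=P_{y_\nu,x_\nu}$ for all $y\in\Omega$ if and only if $\nu\bmod p\notin Z$.
\item For each remaining prime $p$ there is an $r$ such that the polynomials $\pP_{y_\nu,x_\nu}$ depend only on $\nu\bmod p^r$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The functions \eqref{eq:levels} are affine in $\nu$ with integer coefficients. By Proposition \ref{p:trans} they satisfy \eqref{eq:sq} on $\NN^J$, hence identically. So they form a system of levels over $\ZZ[\nu_j:j\in J]$, whose value at $\nu\in\NN^J$ is the actual system of levels of $\Omega_\nu$. Now apply Proposition \ref{p:family} and Theorem \ref{th:alg}.

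(2) Let $U$ be the open set where all the invariants are generic, and let $Z$ be its complement. Consider the points $\nu\bmod p$ with $\nu\in\NN^J$ and $p=0$ or $p>\max(N,3)$. By Theorem \ref{th:alg}, two of these points have the same invariants if and only if they give the same polynomials $\pP_{y_\nu,x_\nu}$, $y\in\Omega$. By Lemma \ref{l:KL}, all the points with $p=0$ give the polynomials $P_{y,x}$. At least one of these points lies in $U$, because $\NN^J$ is Zariski dense in $\AA^J_\QQ$. Hence all of them do. A point with $p>0$ then lies in $U$ exactly when $\pP_{y_\nu,x_\nu}=P_{y,x}=P_{y_\nu,x_\nu}$ for all $y$.

(3) The argument works for any prime $p$. Fix $\eta\in\ZZ_p^J$.

We first show that there is at most one parity module over $\ZZ_p$ with levels $m_{ab}(\eta)$, up to isomorphism. Choose a power $d>N$ of $p$ and $\nu\in\NN^J$ congruent to $\eta$ modulo $d$. Over $\QQ_p$, the $\frp$-edges for $\eta$ have equal roots and equal levels, so they lie in one of the sets of Lemma \ref{l:box} for $\Omega_\nu$. By \eqref{eq:sq}, if the two lower edges of a square are $\frp$-edges, then so are the other two. Hence the levels $m_{ab}(\eta)$ are admissible over $\QQ_p$, and Proposition \ref{p:key} describes $K_a\otimes\QQ_p$ in terms of the data on $\Omega^{i-1}$. The determinant in (P2) is nonzero modulo $p$, so $Q_a$ has no $p$-torsion. Thus $K_a=M_{i-1}\cap(K_a\otimes\QQ_p)$, and uniqueness follows from \eqref{eq:glue} and (P5).

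Now take a sequence in $\NN^J$ which converges to $\eta$, and the corresponding parity modules of Proposition \ref{p:geom}. The space $E_a/\frm E_a$ is a quotient of the part of $M_{i-1}$ of degree at most $N$. By induction on $i$, the ranks of the $E_a$ are therefore bounded. Passing to a subsequence, we may assume that the graded ranks of all $E_a$ and $E_a^!$ are constant.

For each member of the sequence, choose bases in which $M\to\bigoplus E_z$ is block triangular, lifts of the $\rho_{ab}$, and sections of the maps $M\to E_a$. The sections give generators of the kernels of these maps. Also record the units in (P2) and the coefficients which express the congruences and inclusions in (P1), (P3), (P4) and (P5) on generators. These data consist of a fixed finite number of $p$-adic integers, so they converge along a further subsequence. The axioms are polynomial identities among these numbers and the levels, and $\ZZ_p^\times$ is closed. The diagonal blocks of the limit are injective by (P2). Hence the limit is a parity module with levels $m_{ab}(\eta)$ and the same graded ranks.

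By uniqueness, these ranks do not depend on the sequence or the subsequence. So $\pP_{y_\nu,x_\nu}$ is constant for $\nu\in\NN^J$ close to $\eta$. The compactness of $\ZZ_p^J$ finishes the proof.
\end{proof}

\begin{remark}
The theorem makes the set of exceptional primes for the family an arithmetic invariant of $Z$. If $Z_\QQ$ is empty, this set is finite. Otherwise $Z$ has a point over a number field, and almost every prime which splits completely in that field is exceptional for some $\nu$.
\end{remark}

\subsection{A bound uniform in the root system}\label{ss:unif}

\begin{proof}[Proof of Theorem \ref{th:unif}]
We may assume $y<x$ and, by taking products, that $\Phi$ is irreducible. Let $\Omega=[y,x]$. By a theorem of Dyer (\cite{Dy}, Section 2), the reflections attached to the edges of a Bruhat interval lie in the group generated by those along any one maximal chain. Hence the roots of the edges of $\Omega$ lie in a subsystem $\Phi'$ of rank at most $N$, which we take to be the intersection of $\Phi$ with a linear subspace. Then $\ZZ\Phi'$ is a direct summand of $\ZZ\Phi$. The algorithm commutes with adjoining polynomial variables to $S$, so $\varphi_y$ can be computed with $\Phi'$ in place of $\Phi$.

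There are finitely many possibilities for $\Phi'$ up to isomorphism. By Lemma \ref{l:string}, an element covers at most two elements along edges with a given root. So the size of $\Omega$ is bounded in terms of $N$. It follows that there are only finitely many possibilities for the graph together with its roots in $\Phi'$ and its squares.

For each possibility, apply Proposition \ref{p:family} to the universal system of levels, over the quotient of $\ZZ[m_{ab}]$ by the equations \eqref{eq:sq}. We obtain finitely many polynomials $f_k\in\ZZ[m_{ab}]$ such that $\varphi_y$ depends only on which of the $f_k$ vanish. Let $m$ be the vector of actual levels. By Theorem \ref{th:alg}, a prime $p>\max(N,3)$ with $\pP_{y,x}\neq P_{y,x}$ divides a nonzero value $f_k(m)$. The hyperplane of an edge $a\to b$ separates $bA_0$ from $A_0$, so $|m_{ab}|\leq\ell(b)\leq\ell(x)$. The bound follows.
\end{proof}

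\subsection{Tilting modules}\label{ss:tilt}
Let $G$ be the simply connected simple group with \emph{coroot} system $\Phi$, over an algebraically closed field of characteristic $p>0$. Its weight lattice is $\bigoplus\ZZ\omega_j$. Put $\varrho=\sum_{j\in I}\omega_j$. For a dominant weight $\lambda$, define the dominant element $x(\lambda)\in W$ by
\[
k_\alpha(x(\lambda))=\lfloor\alpha(\lambda+\varrho)/p\rfloor\quad\text{for all }\alpha>0.
\]
Two weights $\lambda,\mu$ are \emph{linked} if $(\lambda+\varrho)/p$ and $(\mu+\varrho)/p$ are in the same $W$-orbit. For linked dominant weights, Riche and Williamson (\cite{RW}, Section 1.9) proved that the multiplicity of the induced module $\nabla(\mu)$ in the indecomposable tilting module $T(\lambda)$ is
\begin{equation}\label{eq:RW}
(T(\lambda):\nabla(\mu))=\sum_{w\in W_f}(-1)^{\ell(w)}\,\pP_{wx(\mu),x(\lambda)}(1).
\end{equation}
\emph{Soergel's formula} is the same identity with $P$ in place of $\pP$. The \emph{depth} of the pair is $\ell(x(\lambda))-\ell(x(\mu))$. Up to a bounded error, this is $2/p$ times the height of $\lambda-\mu$.

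\begin{cor}\label{c:tilt}
Let $x,y\in W$ be dominant, with $\ell(x)-\ell(y)\leq N$ and $\dist_J(x)>10N$. There is a constructible function $\psi:\AA^J_\ZZ\to\ZZ$ such that
\[
(T(\lambda+p\nu):\nabla(\mu+p\nu))=\psi(\nu\bmod p)
\]
for every prime $p>\max(N,3)$, all linked dominant $\lambda,\mu$ with $x(\lambda)=x$ and $x(\mu)=y$, and all $\nu\in\NN^J$. Outside the set $Z$ attached to $\Omega_N(x)$, its value is given by Soergel's formula.
\end{cor}
\begin{proof}
The weights $\lambda+p\nu$ and $\mu+p\nu$ are linked, since translation by $\nu$ normalizes $W$. They correspond to $x_\nu$ and $y_\nu$. We have $wy_\nu=(wy)_\nu$, and Proposition \ref{p:trans} shows that $wy_\nu\leq x_\nu$ if and only if $wy\in\Omega_N(x)$. By \eqref{eq:RW} and Theorem \ref{th:main}, we can take for $\psi$ the sum of $(-1)^{\ell(w)}\varphi_{wy}|_{q=1}$ over these $w$.
\end{proof}

Call a dominant weight $\lambda$ \emph{$N$-exceptional} if Soergel's formula fails for some pair $(\lambda,\mu)$ of depth at most $N$.

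\begin{cor}\label{c:generic}
Given $\Phi$ and $N$, there are constants $p_0$, $D$ and $c>0$ such that the following holds for every prime $p\geq p_0$ and every dominant weight $\lambda$.
\begin{enumerate}[(1)]
\item Let $J=\{j:\alpha_j(\lambda+\varrho)\geq10Np\}$. For $\nu\in\NN^J$, whether $\lambda+p\nu$ is $N$-exceptional depends only on $\nu\bmod p$. It is so for at most $Dp^{|J|-1}$ of the $p^{|J|}$ residue classes.
\item If $\alpha_j(\lambda)\leq p^{1+c}$ for all $j\in I$, then $\lambda$ is not $N$-exceptional.
\end{enumerate}
\end{cor}
\begin{proof}
For $j\in J$ put $\kappa_j=k_{\alpha_j}(x(\lambda))-10N$. Then $x(\lambda)=x_\kappa$ for a dominant $x$ with $\dist_J(x)>10N$ and $\alpha_j(v_x)<10N+1$ for all $j\in I$. Only finitely many pairs $(x,J)$ arise in this way, as $p$ and $\lambda$ vary.

For each pair, let $F\in\ZZ[\nu_j:j\in J]$ be the sum of the squares of a finite set of equations for the set $Z$ attached to $\Omega_N(x)$. By Theorem \ref{th:main}, $F$ is positive on $\NN^J$, and $\lambda+p\nu$ is not $N$-exceptional unless $p$ divides $F(\kappa+\nu)$. Take $p_0$ larger than $N$, $3$ and all the values $F(0)$. Then $F$ is a nonzero polynomial modulo $p$, so it has at most $(\deg F)p^{|J|-1}$ zeros in $\FF_p^J$. The periodicity follows from Theorem \ref{th:main}(1) and Lemma \ref{l:KL}. This proves (1).

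In (2) we have $\kappa_j\leq p^c$. If $c\deg F<1$ for each of the finitely many $F$, then $0<F(\kappa)<p$ for all large $p$.
\end{proof}

\subsection{Mixed tilting sheaves}
We return to the weights studied in \cite{Yu}. By the Koszul duality of \cite{AMRW}, for odd $p$ the polynomials $t^{\ell(x)-\ell(y)}\,\pP_{y,x}(t^{-2})$ are the weight polynomials of the indecomposable mixed tilting sheaf with coefficients in $\FF_p$ on the flag variety of the dual Kac-Moody group. They have nonnegative coefficients and solve the triangular self-duality equations of \cite{Yu}, Section 3.2. The argument given there shows that, on any window, at most one such solution has the non-cancellation property. The Kazhdan-Lusztig polynomials provide that solution.

Thus Theorem \ref{th:main} expresses the modular weight polynomials on all the windows $\Omega_\nu$, for all $p>\max(N,3)$, through finitely many constructible functions over $\ZZ$. Yun's non-cancellation property, and with it his condition (W), holds on $\Omega_\nu$ exactly when $\nu\bmod p$ lies outside $Z$.

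\end{document}
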